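# Bose–Fermi Mapping in Hubbard Models at Complex Chemical Potential to All Orders in 1/N

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a mapping between the repulsive Bose–Hubbard model and the attractive Fermi–Hubbard model with $N$ flavours. With symmetrically ordered interactions, it holds at every coupling and temperature, for every Hermitian hopping matrix, whenever the real part of the chemical potential lies below the band. The two pressures are then given by one convergent series, evaluated at $1/N$ and at $-1/N$, with the thermal phase shifted by $\pi$. Their $1/N$ expansions agree to all orders up to signs. The error bounds do not depend on the volume or the hopping, and optimal truncation leaves an exponentially small error. The main tool is a Lee–Yang theorem for repulsive bosons, derived from a maximum principle. We show that no larger fugacity disc works for all couplings. Finally, the angles $\pi/3$ and $5\pi/3$ are not phase boundaries in this domain. They belong to a family of twists that turn interacting bosons into fermions with exponential accuracy.

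## 1. Introduction

The repulsive Bose–Hubbard model and the attractive Fermi–Hubbard model are the basic lattice descriptions of Bose condensation and of pairing. An imaginary chemical potential $i\theta$ twists the thermal boundary condition by $\phi=\beta\theta$, and a twist by $\pi$ exchanges bosonic and fermionic Matsubara frequencies. We ask how much of this exchange survives the interaction.

Building on [2, 3], Filothodoros [1] proposed that the two models are related by $\phi\to\phi+\pi$. The argument compares determinants at a static large-$N$ saddle point and gives no estimate of fluctuations. The relation is written there as $Z_B(\phi)=Z_F(\phi+\pi)$. Already for free particles one has instead $Z_B(\phi)Z_F(\phi+\pi)=1$, so the quantities to compare are $\ln Z_B$ and $-\ln Z_F$.

The closest exact result is due to Herviou [4]. On a finite lattice, at fixed particle number and bare coupling, the canonical partition functions are polynomials in $N$ that are exchanged, up to a sign, by $N\to-N$. This is an instance of negative-dimension duality [5]. It does not say whether two physical models, both with positive $N$, have related pressures in a large volume, and we will see that in general they do not. Su, Martin and Clerk [6] obtain a different duality by gauging, whose dual particles are boson–fermion composites.

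Passing to large volumes requires control of the complex zeros of both partition functions. For attractive fermions this is provided by the Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [7]. For bosons the standard tools are cluster expansions, which need a small parameter [8, 9]. The large-$N$ Bose gas has been studied by loop-gas methods in [9, 10].

Our key observation is that both models obey one complex Burgers equation, with viscosity proportional to $\pm1/N$. For bosons it satisfies a maximum principle. This gives a zero-free region (Theorem 1) that, to our knowledge, is new. From it we obtain our main result, the mapping at finite $N$ and to all orders in $1/N$, uniformly in the volume (Theorem 2). We use the $SU(N)$ density interaction, as in [4], whereas [1] uses a pair-hopping extension. Both reduce to the ordinary Bose–Hubbard model at $N=1$, which our results include.

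Section 2 derives the flow equation. Sections 3 and 4 treat the bosons and their thermal kernel, and Section 5 treats the fermions. Section 6 proves the mapping and shows where it fails. Section 7 concerns fermionization at finite coupling, and Section 8 is a discussion. One estimate is left to the Appendix.

## 2. Hubbard Models and Their Exact Large-N Formulation

### 2.1 Hamiltonian and conventions

Take any set of $L$ sites $v$ and any Hermitian hopping matrix $h$. Long-range hopping, disorder and magnetic flux are allowed. We measure energies so that $h\ge0$. For $U\ge0$ let

$$
H=H_0+\frac U2\sum_v n_v(1+\nu n_v),\qquad H_0=\sum_{v,v'}\sum_{\alpha=1}^N h_{vv'}\,a^\dagger_{v\alpha}a_{v'\alpha},
\tag{1}
$$

where $n_v=\sum_\alpha a^\dagger_{v\alpha}a_{v\alpha}$ and

$$
\nu=+1/N\ \text{ for bosons},\qquad \nu=-1/N\ \text{ for fermions}.
$$

Up to a constant, the interaction is the symmetrically ordered expression $\pm\frac{U}{2N}(n_v\pm\frac N2)^2$. It is repulsive for bosons and attractive for fermions. Its linear part only fixes the origin of $\mu$. For $N=1$ bosons it is $\frac U2n(n-1)+Un$, and for $N=2$ fermions it is $-\frac U2n_\uparrow n_\downarrow+\frac U4n$.

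Put $u=\beta U$ and $z=e^{\beta\mu}=e^{-x+i\phi}$. With $\hat n=\sum_v n_v$, define for either statistics

$$
Z(z)=\operatorname{Tr}z^{\hat n}e^{-\beta H},\qquad P(z)=\frac{\ln Z(z)}{NL},\qquad \rho(z)=zP'(z),
\tag{2}
$$

with $P(0)=0$. Thus $P$ is $\beta$ times the pressure per flavour. The disc $|z|<1$ is the half-plane $\operatorname{Re}\mu<0$. After a shift of energies, it includes a purely imaginary chemical potential for any strictly positive band.

### 2.2 Generating function and flow equation

Divide imaginary time into $M$ slices. Attach a variable $y_j$ to each space-time point $j=(v,\tau)$, and set

$$
A=e^{-\beta h/M},\qquad Y_\tau=\operatorname{diag}(y_{v\tau})_v,\qquad T=AY_1AY_2\cdots AY_M,\qquad D_j=y_j\frac{\partial}{\partial y_j}.
$$

The free-particle trace formulas give

$$
\operatorname{Tr}\,(\pm1)^{\hat n}\prod_{\tau=1}^M\Big[e^{-\beta H_0/M}\prod_v y_{v\tau}^{\,n_v}\Big]=\det(1-T)^{-1/\nu},
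\tag{3}
$$

with the upper sign for bosons and the lower sign for fermions. Each monomial in (3) has the same degree $n$ in every slice. We call $n$ its particle number, and write a superscript $(n)$ for the corresponding part of a series.

The operator $D_j$ inserts $n_v$ at time $\tau$. We therefore switch on the interaction through

$$
W(s,y)=\exp\Big[-s\sum_j\Big(cD_j+\frac\nu2D_j^2\Big)\Big]W_0(y).
\tag{4}
$$

Except in Lemma 1 and Section 7, we take $c=\frac12$ and $W_0=\det(1-T)^{-1/\nu}$. Then $W^{(n)}(u/M,\mathbf 1)$ is the Trotter approximation to the canonical partition function, multiplied by $(-1)^n$ for fermions. It converges as $M\to\infty$ by the Lie product formula, because each sector is finite dimensional.

Let $F=\nu\ln W$ and $f_j=D_jF$. Equation (4) gives $\partial_sF=-\sum_l\big(cf_l+\frac12f_l^2+\frac\nu2D_lf_l\big)$. Applying $D_j$ and using $D_jf_l=D_lf_j$, we find

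$$
\boxed{\ \partial_sf_j=-\sum_l(f_l+c)\,D_lf_j-\frac\nu2\sum_lD_l^2f_j.\ }
\tag{5}
$$

The initial value $F(0,y)=-\operatorname{tr}\ln(1-T)$ does not depend on $\nu$. For $j=(v,\tau)$,

$$
f_j(0,y)=\langle v|\,T_\tau(1-T_\tau)^{-1}|v\rangle ,
\tag{6}
$$

where $T_\tau$ is the cyclic rearrangement of $T$ that ends in $Y_\tau$.

Order by order in $n$, equation (5) is a finite linear system of differential equations with a source built from lower orders. Hence

$$
b_n^M(\nu)=\frac1{nL}\sum_v f^{(n)}_{(v,1)}(u/M,\mathbf 1)
\tag{7}
$$

is an entire function of $\nu$. For $\nu\ne0$ it equals $F^{(n)}(u/M,\mathbf 1)/L$. So, as $M\to\infty$, $b_n^M(1/N)$ tends to the coefficient of $z^n$ in $P_B(z)$, and $b_n^M(-1/N)$ tends to that in $-P_F(-z)$.

## 3. Zero-Free Region for the Repulsive Bose–Hubbard Model

Write $y_j=e^{t_j+i\vartheta_j}$. On holomorphic functions $D_j=\partial_{t_j}=-i\partial_{\vartheta_j}$, so for $\nu>0$ the last term of (5) is a diffusion in the angles. The following argument applies, at each time, the boundary-point conditions familiar from the Jack–Miller–Mocanu lemma [11].

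**Lemma 1.** *Fix $\nu,c,a>0$. Let $W_0$ be holomorphic near the polydisc $\Delta=\{|y_j|\le a\}$, with $W_0(0)=1$. Define $W$ by (4), and put $f_j=\nu D_jW/W$. Suppose that at $s=0$*

$$
W\ne0\quad\text{and}\quad\operatorname{Re}f_j>-c\quad\text{on }\Delta,\text{ for all }j.
\tag{8}
$$

*Then (8) holds for all $s\ge0$.*

*Proof.* The flow multiplies each Taylor coefficient by a number in $(0,1]$, so $W$ is smooth on $[0,\infty)\times\Delta$. By compactness, (8) holds on a maximal interval $[0,s_*)$ with $s_*>0$. Suppose that $s_*$ is finite.

Take $s_1<s_*$ and $\varepsilon>0$. Minimize $\operatorname{Re}f_j(s,y)+\varepsilon s$ over $j$, $s\in[0,s_1]$ and $y\in\Delta$, and suppose that a minimum occurs at some $s>0$. Since $\operatorname{Re}f_j$ is harmonic in each variable, we may take $|y_l|=a$ for all $l$. At that point, for every $l$:

- $\partial_{\vartheta_l}\operatorname{Re}f_j=0$, so $D_lf_j$ is real;
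- $\partial_{t_l}\operatorname{Re}f_j\le0$, so $D_lf_j\le0$;
- $\partial^2_{\vartheta_l}\operatorname{Re}f_j\ge0$, so $\operatorname{Re}D_l^2f_j\le0$.

Equation (5) now gives

$$
\partial_s\operatorname{Re}f_j=-\sum_l(\operatorname{Re}f_l+c)\,D_lf_j-\frac\nu2\sum_l\operatorname{Re}D_l^2f_j\ge0 .
$$

Minimality in $s$ requires $\partial_s\operatorname{Re}f_j\le-\varepsilon$, a contradiction. So the minimum occurs at $s=0$. Letting $\varepsilon\to0$, we see that on $[0,s_*)\times\Delta$ all the $\operatorname{Re}f_j$ stay above their common initial minimum, which is strictly greater than $-c$.

It remains to exclude a zero at $s_*$. There are $LM$ variables, so for $s<s_*$ and $0<\kappa<1$,

$$
\ln\left|\frac{W(s,y)}{W(s,\kappa y)}\right|=\frac1\nu\int_\kappa^1\sum_j\operatorname{Re}f_j(s,\kappa'y)\frac{d\kappa'}{\kappa'}\ \ge\ \frac{cLM}{\nu}\ln\kappa .
$$

For a small fixed $\kappa$ we have $|W(s,\kappa y)|\ge\frac12$ for all $s$ and all $y\in\Delta$, since the Taylor coefficients do not grow. Thus $|W|$ is bounded below on $[0,s_*)\times\Delta$. By continuity (8) holds at $s_*$ and slightly beyond, which is impossible. ∎

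We apply the lemma to (3), with $c=\frac12$, any real $\nu>0$ and any $a<1$. Since $h\ge0$, we have $\|T_\tau\|<1$. Equation (6) then gives

$$
\operatorname{Re}\big(1+2f_j(0,y)\big)=\langle v|(1-T_\tau^\dagger)^{-1}(1-T_\tau^\dagger T_\tau)(1-T_\tau)^{-1}|v\rangle>0 .
$$

Hence $\operatorname{Re}(1+2f_j)>0$ in the open unit polydisc for all $s$. Setting every $y_j=z^{1/M}$ and averaging over $v$,

$$
\operatorname{Re}\Big(1+2\sum_{n\ge1}n\,b_n^M(\nu)z^n\Big)>0,\qquad|z|<1 .
\tag{9}
$$

By Carathéodory's inequality, a function $1+\sum_{n\geq1}c_nz^n$ with positive real part in the disc has $|c_n|\le2$. Therefore

$$
|b_n^M(\nu)|\le1/n\qquad(\nu>0).
\tag{10}
$$

At $\nu=1/N$ both (9) and (10) pass to the limit $M\to\infty$. The inequality (9) remains strict, because its left side is harmonic and equals 1 at the origin. So the series for $P_B$ converges in the disc, and $Z_B=e^{NLP_B}$ there.

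**Theorem 1.** *For all $N\ge1$, $U\ge0$, $\beta>0$ and $h\ge0$,*

$$
\boxed{\ Z_B(z)\ne0,\qquad\operatorname{Re}\big(1+2\rho_B(z)\big)>0\qquad(|z|<1).\ }
\tag{11}
$$

## 4. Phase Structure and the Interacting Thermal Kernel

The thermal kernels used in [1] are Poisson kernels:

$$
g_B(x,\phi)=\frac{\sinh x}{\cosh x-\cos\phi}=\operatorname{Re}\frac{1+z}{1-z},\qquad g_F(x,\phi)=g_B(x,\phi+\pi).
$$

By the Herglotz representation, (11) implies that there is a probability measure $\lambda_B$ on the circle with

$$
\boxed{\ \operatorname{Re}\big(1+2\rho_B(e^{-x+i\phi})\big)=\int g_B(x,\phi-\vartheta)\,d\lambda_B(\vartheta),\qquad x>0 .\ }
\tag{12}
$$

The exact interacting kernel is thus an average of free kernels over the twist angle.

The bound (10) is uniform in $L$, so every infinite-volume limit of $P_B$ is analytic in the disc. No angle is a phase boundary there.

The extrema of the twisted particle number, which [1] places at $\pi/3$ and $5\pi/3$, are not universal either. Already for $U=0$ and $h=0$ we have $2\operatorname{Im}\rho_B=\sin\phi/(\cosh x-\cos\phi)$, whose extrema lie at $\cos\phi=1/\cosh x$. Section 7 gives an exact role for these two angles.

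## 5. Notes on the Attractive Fermi–Hubbard Model

For fermions the viscosity is negative and Lemma 1 does not apply. The zero-free region we need is a case of the fermionic Lee–Yang theorem [7]. We give a short derivation, in the manner of Asano and Suzuki–Fisher [12], because we also need the bound on $f_j$. It uses two classical facts.

- **Lee–Yang [13], on the complete graph.** For $0<\gamma\le1$, all zeros of $\sum_m\binom Nm\gamma^{m(N-m)}y^m$ lie on $|y|=1$.
- **Grace–Szegő [14].** If $\sum_m\binom Nm a_my^m$ and $\sum_m\binom Nm\gamma_my^m$ have no zeros in $|y|<1$, then neither has $\sum_m\binom Nm a_m\gamma_my^m$.

At $\nu=-1/N$, the function $W_0=\det(1-T)^N$ has degree at most $N$ in each variable and no zeros in the open unit polydisc. The flow (4) multiplies $y_j^m$ by $\gamma^{m(N-m)}$, with $\gamma=e^{-s/2N}$. Applying the two facts to one variable at a time shows that $W(s,\cdot)$ has no zeros there either.

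As a polynomial in $y_j$, $W$ therefore has at most $N$ zeros $\zeta$, all with $|\zeta|\ge1$. It follows that

$$
\operatorname{Re}f_j=-\frac1N\sum_\zeta\operatorname{Re}\frac{y_j}{y_j-\zeta}>-\frac12 .
$$

Thus (9) and (10) also hold at $\nu=-1/N$. In particular $Z_F\neq0$ in the disc, and $\operatorname{Re}(1-2\rho_F)$ has the representation (12) with $g_F$ and a probability measure $\lambda_F$.

## 6. Mapping Between Repulsive Bosons and Attractive Fermions

### 6.1 Exact mapping at finite N

The Appendix proves, for all complex $\nu$, that

$$
|n\,b_n^M(\nu)|\le4^n\exp\Big[\frac u2\big(3n+|\nu|n^2\big)\Big].
\tag{13}
$$

The entire functions $b_n^M$ are thus locally bounded. They converge at the points $1/N$, which accumulate at 0. By Vitali's theorem they converge everywhere to an entire function

$$
b_n(\nu)=\sum_{k\ge0}b_{nk}\nu^k .
$$

This function obeys (13). It also obeys $|b_n(\nu)|\le1/n$ for all $\nu\ge0$ and for all $\nu=-1/N$. Hence, for $|z|<1$,

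$$
\boxed{\ P_B(z)=\sum_{n\ge1}b_n\Big(\frac1N\Big)z^n,\qquad -P_F(-z)=\sum_{n\ge1}b_n\Big(-\frac1N\Big)z^n .\ }
\tag{14}
$$

As an identity of formal series, (14) is the grand-canonical version of [4]. What we add is its convergence, uniformly in $N$, $L$, $h$ and $U$, and the estimates below.

The values $b_n(-1/N)$ at large $N$ determine the entire function $b_n$. So the attractive Fermi pressures determine the repulsive Bose pressure for every $N$, including $N=1$, throughout the disc. The converse holds as well.

### 6.2 Mapping to all orders in 1/N

Define $p_k(z)=\sum_nb_{nk}z^n$. For $\frac12\le r<1$ put

$$
\Theta=4e^{2u},\qquad\eta=\frac12\ln\frac1r,\qquad\delta=\Big(\frac{\pi\eta}{4\ln\Theta}\Big)^2,\qquad C_1=\frac{3e^\eta}{\eta},\qquad C_2=\frac2{\delta\eta}.
$$

These constants depend only on $u$ and $r$, and $\delta<1$.

**Theorem 2.** *For all $U\ge0$, $\beta>0$ and $h\ge0$, equation (14) holds and each $p_k$ is holomorphic in $|z|<1$. For $|z|\le r$ and all $N,K\ge1$,*

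$$
\boxed{\
\begin{aligned}
\Big|P_B(z)-\sum_{k<K}\frac{p_k(z)}{N^k}\Big|&\le C_1\,K!\,\Big(\frac{C_2}{N}\Big)^K,\\
\Big|P_F(-z)+\sum_{k<K}\frac{p_k(z)}{(-N)^k}\Big|&\le C_1\,K!\,\Big(\frac{C_2}{N}\Big)^K .
\end{aligned}\ }
\tag{15}
$$

*Proof.* The function $\psi(\zeta)=b_n(\zeta/n)$ is bounded by $\Theta^n$ on $|\zeta|\le1$, by (13). It is bounded by 1 on $[0,1]$, by (10).

In the unit disc slit along $[0,1]$, the map $\zeta\mapsto\sqrt\zeta$ onto the upper half-disc shows that the circle has harmonic measure

$$
\omega(\zeta)=\frac2\pi\arg\frac{1+\sqrt\zeta}{1-\sqrt\zeta}\le\frac4\pi\sqrt{|\zeta|}.
$$

The maximum principle for $\ln|\psi|$ gives $|\psi(\zeta)|\le\Theta^{n\omega(\zeta)}$. Therefore $|\psi|\le e^{\eta n}$ for $|\zeta|\le\delta$. Cauchy's estimate now yields

$$
|b_{nk}|\le e^{\eta n}(n/\delta)^k .
\tag{16}
$$

Since $r=e^{-2\eta}$ can be taken arbitrarily close to 1, each $p_k$ is holomorphic in the unit disc.

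Let $\nu=\pm1/N$ and $q=2n/(\delta N)$, and put $R_n=b_n(\nu)-\sum_{k<K}b_{nk}\nu^k$. If $q\le1$, summing the tail with (16) gives $|R_n|\le2e^{\eta n}q^K$. If $q>1$, we use $|b_n(\nu)|\le1$ instead:

$$
|R_n|\le1+e^{\eta n}\sum_{k<K}(q/2)^k\le3e^{\eta n}q^K .
$$

In both cases $|R_n|\le 3e^{\eta n}q^K$, so

$$
\sum_n|R_n|r^n\le3\Big(\frac2{\delta N}\Big)^K\sum_nn^Ke^{-\eta n}\le3\Big(\frac2{\delta N}\Big)^K\frac{e^\eta K!}{\eta^{K+1}} .
$$

Together with (14), this is (15). ∎

For $N\ge C_2$, the choice $K=\lfloor N/C_2\rfloor$ makes both errors $O(\sqrt N\,e^{-N/C_2})$. The choice $K=3$ gives

$$
P_B(z)+P_F(-z)=\frac{2p_1(z)}N+O(N^{-3}).
\tag{17}
$$

The leading order of (17) is the corrected form of the relation proposed in [1]. Differentiating in $z$ shows that the interacting kernels of Sections 4 and 5 are exchanged by $\phi\to\phi+\pi$, up to $O(1/N)$.

**Thermodynamic limit.** None of the bounds involves $L$ or $h$. By (13) and Montel's theorem, every sequence of lattices has a subsequence along which all the $b_n$ converge. The bounds of Theorems 1 and 2 hold for every such limit. If the pressures converge at real $0<z<1$ for each $N$, Vitali's theorem makes the subsequence unnecessary.

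**The saddle-point equation.** On a periodic Bravais lattice, all the $f_j$ take a common value $\rho$ on the diagonal $y_j=z^{1/M}$. At $\nu=0$, with $t=Ms$, equation (5) becomes $\partial_t\rho=-(\rho+\frac12)z\partial_z\rho$. Solving by characteristics, we find that $\rho=zp_0'(z)$ satisfies

$$
\rho=\frac1L\sum_{\mathbf k}\frac{w}{e^{\beta\epsilon_{\mathbf k}}-w},\qquad w=z\,e^{-u(\rho+1/2)} .
\tag{18}
$$

This identity extends from small $z$ to the whole disc, because $\operatorname{Re}\rho\ge-\frac12$ keeps $|w|\le|z|$. So the Hartree equation (18) is the exact large-$N$ limit of both models.

### 6.3 Where the mapping fails

For $U>0$ both partition functions are entire. On any circle we can therefore define the mean defect

$$
\mathcal D(r)=\frac1{NL}\int_0^{2\pi}\frac{d\phi}{2\pi}\,\ln\big|Z_B(re^{i\phi})\,Z_F(-re^{i\phi})\big| .
$$

If the mapping holds at leading order, uniformly on the circle, then $\mathcal D(r)\to0$ as $N\to\infty$.

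**Theorem 3.** *(a) For all $N$, $U>0$ and $h\geq0$, we have $\mathcal D(r)\ge\ln r-\beta\operatorname{tr}h/L$.*

*(b) Take lattices whose density of states converges weakly to a probability measure with $0$ in its support. For each $r>1$ there are $U_0,d>0$ such that $\mathcal D(r)\ge d$ for all $0<U\le U_0$, all $N$ and all large $L$.*

*Proof.* Let $z_1,\dots,z_{NL}$ be the zeros of $Z_F(-z)$. By Section 5 they satisfy $|z_m|\ge1$. Jensen's formula shows that the bosonic contribution to $\mathcal D$ is non-negative, and that

$$
\mathcal D(r)\ge\frac1{NL}\sum_m\max\Big(0,\ln\frac r{|z_m|}\Big).
\tag{19}
$$

(a) The completely filled state has energy $N\operatorname{tr}h$. Hence $\prod_m|z_m|=e^{\beta N\operatorname{tr}h}$, and (19) gives the claim.

(b) By (14), $nb_n(-1/N)=(NL)^{-1}\sum_mz_m^{-n}$. If $\kappa$ is the fraction of zeros with $|z_m|\le\sqrt r$, then

$$
|nb_n(-1/N)|\le\kappa+r^{-n/2}.
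$$

At $U=0$ we have $nb_n=L^{-1}\operatorname{tr}e^{-n\beta h}$. By hypothesis, its infinite-volume limit decays more slowly than any exponential in $n$. Fix $n$ so that it exceeds $3r^{-n/2}$ for all large $L$.

By (A3), a sufficiently small $U$ changes $nb_n$ by at most $r^{-n/2}$, uniformly in $N$ and $L$. Thus $\kappa\ge r^{-n/2}$, and (19) gives $\mathcal D(r)\ge\frac12r^{-n/2}\ln r$. ∎

The mapping therefore holds below the bottom of the band and fails above its centre, at every coupling. In the atomic limit $h=0$, the unit disc is optimal for each $U>0$. On any lattice as in (b), it is the largest disc that works for all $U$.

## 7. Statistical Transmutation at Finite Coupling

The mapping (14) changes the sign of the interaction and continues $N$. Flavour-dependent phases give a second mapping, which does neither. Cancelling unwanted states by roots of unity goes back to Popov and Fedotov [15]; see [16] for related twists of free gases.

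For both statistics take now

$$
H_g=H_0+\frac g2\sum_vn_v(n_v-1),\qquad g\ge0 .
$$

Let $\widetilde Z_F$ be the partition function of $S$ fermion flavours. The case $S=1$ is a free Fermi gas, and $S=2$ is the repulsive Hubbard model. Let $\widetilde Z_B$ be the partition function of $SQ$ boson flavours, with $S$ flavours at each of the fugacities $ze^{i\phi_a}$, where

$$
\phi_a=\pi+\frac{2\pi a}{Q+1},\qquad a=1,\dots,Q .
\tag{20}
$$

**Theorem 4.** *The coefficients of $z^n$ in $\widetilde Z_B$ and $\widetilde Z_F$ are equal for all $n\le Q$. For $|z|<R=\frac12e^{-\beta g(2S+1/2)}$, neither function vanishes, and*

$$
\boxed{\ \frac1L\big|\ln\widetilde Z_B-\ln\widetilde Z_F\big|\le\frac{8S}{Q+1}\,\frac{(|z|/R)^{Q+1}}{1-|z|/R}.\ }
\tag{21}
$$

*Proof.* We have $\prod_a(1-e^{i\phi_a}t)=(1-(-t)^{Q+1})/(1+t)$. The two free generating functions are therefore

$$
W_0^F=\det(1+T)^S,\qquad W_0^B=W_0^F\,\det\big(1-(-T)^{Q+1}\big)^{-S}.
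$$

They agree up to particle number $Q$. Evolve both by (4), with $\nu=1$ and $c=2S$, up to $s=\beta g/M$. As $M\to\infty$, this produces $H_g$ with the fugacity multiplied by $e^{-\beta g(c+1/2)}$. The flow acts on each particle number separately, which proves the first claim.

If $|y_j|\le a$ with $a^M<\frac12$, then $\|T_\tau\|<\frac12$. Both initial functions then obey

$$
|f_j|<S\Big(1+\frac{Q+1}{2^{Q+1}-1}\Big)\le2S,
$$

so Lemma 1 applies to both. As in Section 3, Carathéodory's inequality bounds the coefficient of $z^n$ in either $L^{-1}\ln\widetilde Z$ by $4S/(nR^n)$. Summing the differences over $n>Q$ gives (21). ∎

For $Q=2$, the angles (20) are $\pi/3$ and $5\pi/3$. Two boson flavours with these twists reproduce one free fermion flavour exactly in the one- and two-particle sectors, whatever the repulsion.

For $S=1$, no other choice of $Q$ phases matches through $Q$ particles. Indeed, at $g=0$ such matching forces $\prod_a(1-e^{i\phi_a}t)=1/(1+t)$ modulo $t^{Q+1}$, and this fixes the polynomial.

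## 8. Discussion

The shift $\phi\to\phi+\pi$ relates repulsive bosons to attractive fermions once it is accompanied by $N\to-N$ and by a change of sign of the pressure. Below the band, this relation is exact at finite $N$ and holds to all orders in $1/N$, at arbitrary coupling and in infinite volume. Above the centre of the band the leading-order relation between the pressures is false, although the canonical identity of [4] still holds. By Jensen's formula, the obstruction is a positive density of Lee–Yang zeros.

For a single site, the fermionic model is the Curie–Weiss ferromagnet. Its zeros were related to heat flow and to free unitary Brownian motion by Kabluchko [17]. Equation (5) is a many-variable version of the Burgers equation that arises in that setting, and Lemma 1 controls it for the opposite sign of the viscosity.

Our results concern the normal phase and make no claim about condensed or Mott phases. For a dispersive band at fixed $U$, we locate the failure of the mapping only between the bottom and the centre of the band. The pair-hopping extension of [1] at $N>1$ is not covered, since it is not diagonal in the occupation numbers.

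## Appendix. The Bound for Complex ν

Let $\|\cdot\|$ be the supremum norm on the torus $|y_j|=1$. Let $p$ be a polynomial of particle number $n$, and choose signs $\sigma_j=\pm1$.

The function $\vartheta\mapsto p\big((y_je^{i\sigma_j\vartheta})_j\big)$ is a trigonometric polynomial of degree at most $nM$. Bernstein's inequality [14] bounds its derivative by $nM\|p\|$, so $|\sum_j\sigma_jD_jp|\le nM\|p\|$. Choosing the signs separately for the real and imaginary parts gives $\sum_j|D_jp|\le2nM\|p\|$.

Rotating only the slice $\tau$ gives, in the same way, $\|(\sum_v\sigma_vD_{v\tau})^2p\|\le n^2\|p\|$. Averaging over independent signs removes the cross terms. Thus, on the torus,

$$
\sum_j|D_jp|\le2nM\|p\|,\qquad\Big|\sum_jD_j^2p\Big|\le n^2M\|p\| .
\tag{A1}
$$

Put $t=Ms$ and $a_n(t)=\max_j\|f_j^{(n)}\|$. Equation (6) gives $a_n(0)\le1$. Fix $n_0$ and let $\xi=\frac12(1+|\nu|n_0)$. Using (5), (A1) and $\sum_lD_lp=nMp$, we obtain for $n\le n_0$

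$$
\|\partial_tf_j^{(n)}\|\le n\xi a_n+\sum_{m=1}^{n-1}2m\,a_ma_{n-m}=n\Big(\xi a_n+\sum_{m=1}^{n-1}a_ma_{n-m}\Big).
\tag{A2}
$$

Let $\mathrm{Cat}_n$ be the Catalan numbers, and set $\bar a_n(t)=\mathrm{Cat}_{n-1}\,e^{(\xi+1)nt}$. The Catalan recursion shows that

$$
\bar a_n'\ge n\Big(\xi\bar a_n+\sum_{m=1}^{n-1}\bar a_m\bar a_{n-m}\Big),\qquad\bar a_n(0)\ge1 .
$$

Induction on $n$ and Gronwall's lemma give $a_n\le\bar a_n$. Now take $n_0=n$ and $t=u$. Since $\mathrm{Cat}_{n-1}\le4^n$, this proves (13).

Integrating (A2) also bounds the change of $f_j^{(n)}$ by $\bar a_n(u)-\bar a_n(0)$. For $|\nu|\le1$ it follows that

$$
\Big|n\,b_n(\nu)-\frac1L\operatorname{tr}e^{-n\beta h}\Big|\le4^n\big(e^{u(3n+n^2)/2}-1\big).
\tag{A3}
$$
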